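\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\nP}{\mathcal{P}}
\newcommand{\field}{{\bf k}}
\newcommand{\rH}{\widetilde{H}}

\DeclareMathOperator{\ohom}{OHOM}
\DeclareMathOperator{\emb}{Emb}

\title{The Structure of Monomial Ideals with Minimal Polyhedral Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, up to a small error, the edge ideals resolved by joins of homomorphism complexes of cointerval graphs are the only edge ideals with minimal polyhedral resolutions.
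Specifically, a graph on $n$ vertices whose edge ideal has such a resolution is within $O(n^{2-c})$ edges of a disjoint union of cointerval graphs, where $c>0$ is an absolute constant.
For blow-ups of graphs the classification is exact.
For squarefree ideals of arbitrary degree we introduce facial resolutions and show that they play the corresponding role.
Finally, we prove that in each degree $d\geq 2$, almost no squarefree monomial ideal with a linear resolution has a minimal polyhedral resolution.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Since the work of Bayer and Sturmfels \cite{BayerSturmfels}, a central aim of combinatorial commutative algebra has been to describe the syzygies of a monomial ideal by the cells of a polyhedral complex.
The description is most useful when the resulting free resolution is minimal, because the Betti numbers of the ideal are then face numbers.
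This paper concerns the question of which ideals have a minimal polyhedral resolution.

A large supply of examples comes from complexes whose cells are products of simplices.
Corso and Nagel \cite{CorsoNagel} used such complexes for Ferrers graphs, and Nagel and Reiner \cite{NagelReiner} used them for strongly stable ideals generated in one degree.
Dochtermann and Engstr\"om \cite{DE} recognized them as homomorphism complexes and extended them to cointerval hypergraphs, which in degree two are the complements of interval graphs.
Braun, Browder, and Klee \cite{BBK} then resolved the ideals defined by ordered homomorphisms from any simplicial complex to a cointerval one.
By Fr\"oberg's theorem \cite{Froberg}, an edge ideal has a linear resolution exactly when the complement of the graph is chordal, and the cointerval condition is strictly stronger than this.
Dochtermann and Engstr\"om \cite[Section 7.1]{DE} asked whether their complexes apply to a larger class of graphs.
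They observed that their particular construction fails for the complement of a chordal graph on six vertices, which leaves open the possibility that other polyhedral complexes succeed.

If polyhedrality is given up, more ideals can be resolved.
Batzies and Welker \cite{BatziesWelker} found minimal CW-resolutions for all ideals with linear quotients, and regular CW-resolutions have been constructed under additional hypotheses \cite{DM,Goodarzi,Horwitz,Mermin}.
In the negative direction, the examples of Reiner and Welker \cite{ReinerWelker} and Velasco \cite{Velasco} show that a minimal resolution need not be cellular.
The classification theorems for edge ideals that we know of fix a construction in advance.
For instance, Faridi, H\`a, Hibi, and Morey \cite{FHHM} treat the Scarf complex, while Chau, H\`a, and Maithani \cite{CHM} treat Lyubeznik resolutions.

We allow all polyhedral complexes at once, over an arbitrary field, and obtain three results.
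\begin{enumerate}
\item We show that the cointerval condition is essentially necessary.
If the edge ideal of a graph on $n$ vertices has a minimal polyhedral resolution, linear or not, then changing $O(n^{2-c})$ edges makes every component of the graph cointerval (Theorem~\ref{structure}).
If each vertex of a graph is replaced by three copies, then the new edge ideal has a minimal polyhedral resolution if and only if every component is cointerval (Theorem~\ref{exact}).
\item We identify the corresponding class in every degree.
Call a polyhedral resolution facial if, in each cell, the generators avoiding any given variable form a face.
A squarefree ideal has a minimal facial resolution exactly when all of its expansions have minimal polyhedral resolutions (Theorem~\ref{facialexact}).
Moreover, every squarefree ideal generated in degree $d$ that has a minimal polyhedral resolution is within $o(n^d)$ generators of one that has a minimal facial resolution (Theorem~\ref{facialstructure}).
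\item We show that linear resolutions are almost never polyhedral.
For each $d\geq 2$ there are $2^{\Theta(n^d)}$ squarefree ideals in $n$ variables with a $d$-linear resolution, and at most $2^{n^{d-\varepsilon}}$ of them have a minimal polyhedral resolution, for some $\varepsilon=\varepsilon(d)>0$ and all large $n$ (Theorem~\ref{count} and Corollary~\ref{almostnone}).
\end{enumerate}

All three results come from the requirement that two cells meet in a common face.
When one variable can be exchanged for another, the cells involving the first tend to overlap the cells involving the second, and this severely restricts their shapes.
Tools from extremal combinatorics then carry these local restrictions to the whole ideal.

In Section~\ref{background} we fix notation and recall how cells give bases for cohomology groups.
In Section~\ref{graphs} we prove the two theorems on graphs, and we exhibit an ideal of nine quadrics with a linear resolution but no minimal polyhedral resolution.
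In Section~\ref{facial} we study facial resolutions, and in Section~\ref{linear} we prove the counting theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background and Basic Constructions}\label{background}

This section collects the facts that we need about cellular resolutions and cointerval graphs.
Our general reference is \cite{MillerSturmfels}.
We fix a field $\field$, over which all homology and cohomology is taken.
We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$.

\subsection{Polyhedral complexes and resolutions}

\begin{definition}
A \emph{polyhedral complex} is a finite regular CW-complex in which each closed cell has the face poset of a convex polytope, and the intersection of any two closed cells is either empty or a closed cell.
\end{definition}

Complexes of convex polytopes in a real vector space, as used in \cite{BBK,MillerSturmfels}, are special cases, so our nonexistence results apply to them.
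All cells are closed, and a \emph{facet} of a cell is a face of codimension one.
Distinct cells of equal dimension can meet only in a proper face of each, which gives the following.

\begin{proposition}\label{intersect}
Two distinct cells of the same dimension have at most one common facet.
If two $0$-cells both lie in two distinct $2$-cells, then they are joined by a $1$-cell.
\end{proposition}

A \emph{hypergraph} $H$ on a finite vertex set $V$ is a family of nonempty, pairwise incomparable subsets of $V$, called \emph{edges}.
It is \emph{$d$-uniform} if every edge has $d$ elements.
We write $H[W]$ for the subhypergraph induced on $W\subseteq V$.
The \emph{edge ideal} $I(H)\subseteq\field[x_v:v\in V]$ is generated by the monomials $\prod_{v\in e}x_v$, where $e$ ranges over the edges.
The words ``vertex'' and ``edge'' will refer only to hypergraphs; for cell complexes we speak of $0$-cells and $1$-cells.

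Let $X$ be a polyhedral complex whose $0$-cells are identified with the edges of $H$.
The \emph{label} $\ell(\sigma)\subseteq V$ of a cell $\sigma$ is the union of its $0$-cells, and $X_W$ denotes the subcomplex of cells with label contained in $W$.

\begin{proposition}\label{criterion}{\rm \cite{BayerSturmfels}, \cite[Chapter 4]{MillerSturmfels}}
The complex $X$ supports a minimal free resolution of $I(H)$ if and only if every $X_W$ is empty or acyclic and $\ell(\tau)\neq\ell(\sigma)$ whenever $\tau$ is a proper face of $\sigma$.
\end{proposition}

In this situation we say that $X$ \emph{resolves} $H$ and that $H$ is \emph{polyhedral}; minimality is always understood.
The complex $X_W$ then resolves $H[W]$, so induced subhypergraphs of polyhedral hypergraphs are polyhedral.
A hypergraph without edges is resolved by the empty complex.

\subsection{Cells and cohomology classes}

Suppose that $X$ resolves $H$.
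Let $\Delta_W$ be the simplicial complex of subsets of $W$ that contain no edge of $H$.
Hochster's formula \cite[Corollary 5.12]{MillerSturmfels} gives, for $i\geq 0$,
\begin{equation}\label{hochster}
\#\{\sigma\in X:\dim\sigma=i,\ \ell(\sigma)=W\}=\dim_\field\rH^{|W|-i-2}(\Delta_W)\, .
\end{equation}
Now let $H$ be $d$-uniform with $d\geq 2$.
A cell $\sigma$ is \emph{linear} if $|\ell(\sigma)|=\dim\sigma+d$.
We say that $H$ is \emph{linear} if $I(H)$ has a linear resolution, which here means that all cells of $X$ are linear.
Set
\[N_W:=\rH^{d-2}(\Delta_W)\, .\]

\begin{proposition}\label{basis}
One can assign to each linear cell $\sigma$ a class $[\sigma]\in N_{\ell(\sigma)}$ so that the following hold.
\begin{enumerate}
\item The classes of the linear cells with label $W$ form a basis of $N_W$.
\item If $\ell(\sigma)=W$ and $v\in W$, then the restriction of $[\sigma]$ to $N_{W-v}$ is $\sum_\tau\pm[\tau]$, where $\tau$ ranges over the facets of $\sigma$ with label $W-v$.
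\end{enumerate}
\end{proposition}

\begin{proof}
The linear part of a minimal resolution is obtained by erasing all terms of degree greater than one from its differential.
Katth\"an \cite[Theorem 1.1]{Katthan}, extending work of Reiner and Welker \cite{ReinerWelker}, proved that it is isomorphic to the multigraded free complex on the cohomology groups in \eqref{hochster} whose component from degree $W$ to degree $W-v$ is $\pm x_v$ times the restriction map.
Apply this to the resolution supported on $X$, and let $[\sigma]$ be the image of the generator $\sigma$ modulo the variables.
This gives (1).
Comparing coefficients of $x_v$ gives (2), since the incidence number of a cell with each of its facets is $\pm1$.
\end{proof}

When $H$ is a graph, $\Delta_W$ is the clique complex of the complement of $H[W]$.
Thus $N_W$ is the space of functions $W\to\field$ that are constant on the components of this complement, modulo constant functions.

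\subsection{Cointerval graphs and blow-ups}

A graph $G$ is \emph{cointerval} if its vertices can be assigned closed intervals of the real line so that two vertices are adjacent exactly when their intervals are disjoint.
Order the vertices by right endpoints.
The ordered homomorphism complex $\ohom(K_2,G)$ has one cell, a product of two simplices, for each pair of nonempty vertex sets $A,B$ such that every $a\in A$ precedes and is adjacent to every $b\in B$.
This complex resolves $G$, by \cite[Theorem 4.4]{DE} or \cite[Corollary 3.5]{BBK}.

\begin{definition}
Let $\C$ denote the class of graphs all of whose connected components are cointerval.
\end{definition}

\begin{proposition}\label{join}
Every graph in $\C$ is resolved by a complex of convex polytopes in a real vector space.
\end{proposition}

\begin{proof}
Take the join of the complexes $\ohom(K_2,G_i)$ over the components $G_i$.
A join with an acyclic factor is acyclic, and labels strictly increase along inclusions of cells, so Proposition~\ref{criterion} applies.
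\end{proof}

\begin{definition}
Let $H$ be a hypergraph on $V$.
A \emph{section} is a map $\phi:V\to V\times[t]$ with $\phi(v)\in\{v\}\times[t]$ for all $v$.
A \emph{$t$-fold blow-up} of $H$ is a hypergraph on $V\times[t]$ for which every section is an isomorphism of $H$ onto an induced subhypergraph.
The \emph{standard} blow-up $H^{(t)}$ is the one in which no edge contains two copies of the same vertex.
\end{definition}

The ideal $I(H^{(t)})$ arises from $I(H)$ by substituting an ideal of $t$ new variables for each variable.
It is an expansion of $I(H)$ in the sense of Bayati and Herzog \cite{BayatiHerzog}.
Deleting and repeating intervals shows that both $\C$ and the class of cointerval graphs are closed under induced subgraphs and standard blow-ups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cointerval graphs and resolutions of edge ideals}\label{graphs}

In this section we prove two converses to Proposition~\ref{join}.
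The first is exact.
A \emph{gap} in a graph is a pair of disjoint edges whose four vertices span no other edge.

\begin{theorem}\label{exact}
For a graph $F$, the following are equivalent.
\begin{enumerate}
\item Every connected component of $F$ is cointerval.
\item The graph $F^{(t)}$ is polyhedral for every $t$.
\item Some $3$-fold blow-up of $F$ is polyhedral.
\end{enumerate}
If $F$ has no gap, in particular if $I(F)$ has a linear resolution, then $3$ may be replaced by $2$.
\end{theorem}

The second, which is our main theorem, applies to all polyhedral graphs.

\begin{theorem}\label{structure}
There are absolute constants $C,c>0$ with the following property.
Let $G$ be a graph on $n$ vertices whose edge ideal has a minimal polyhedral resolution over some field.
Then $G$ can be made into a disjoint union of cointerval graphs by adding and deleting at most $Cn^{2-c}$ edges.
If the resolution is linear, then the resulting graph can be taken to be cointerval.
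\end{theorem}

We use the following observation repeatedly.
If $X$ resolves a graph and a $1$-cell of $X$ joins two disjoint edges, then those edges form a gap.
Indeed, the label $W$ of that $1$-cell satisfies $\rH^1(\Delta_W)\neq0$ by \eqref{hochster}, and the only clique complex on four vertices with this property is the $4$-cycle.
The next example contains the basic idea of the proofs.

\begin{example}\label{nine}
Let $G$ be a triangle $abc$ with two pendant edges attached at each vertex.
Its complement is chordal, so $I(G)$ is an ideal of nine quadrics with a linear resolution.
Suppose that $X$ resolves $G$.
By Proposition~\ref{criterion} the complex $X_{\{a,b,c\}}$ is a path, say with $0$-cells $ab,bc,ac$ in this order.
If $p$ is a leaf attached to $a$, then the $1$-skeleton of $X_{\{a,b,c,p\}}$ is the cycle $ap,ab,bc,ac$, which must bound a quadrilateral.
The two leaves at $a$ give two quadrilaterals with two common sides.
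Hence $G$ is not polyhedral.
\end{example}

\subsection{Three local obstructions}

Three pairwise nonadjacent vertices of a graph form an \emph{asteroidal triple} if any two of them are joined by a path that avoids the third and all of its neighbors.
Lekkerkerker and Boland \cite{LB} proved that a graph is an interval graph if and only if it has no asteroidal triple and no induced cycle of length at least four.

\begin{lemma}\label{trichotomy}
If $F\notin\C$, then at least one of the following holds.
\begin{itemize}
\item[(a)] There are a gap $ab,cd$ in $F$ and a fifth vertex $o$ adjacent to both $b$ and $c$.
\item[(b)] There is an induced $5$-cycle in $F$.
\item[(c)] The complement of $F$ has an asteroidal triple.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the theorem of Lekkerkerker and Boland to the complement of a component $F'$ that is not cointerval.
An induced cycle of length at least six contains an asteroidal triple, and the $5$-cycle is self-complementary.
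So if (b) and (c) fail, then $F'$ has a gap.
Choose a gap $ab,cd$ in $F'$ and a path $b=p_0,p_1,\ldots,p_r=c$ between its two edges, with $r$ as small as possible.
Then $r\geq2$.
If $r\geq3$, then $p_1$ is adjacent to neither $c$ nor $d$, and $bp_1,cd$ is a gap joined by a shorter path.
Thus $r=2$, and (a) holds with $o=p_1$.
\end{proof}

For the next three lemmas, fix a graph $G$ and a complex $X$ that resolves it.
Let $\emb(F,G)$ be the set of isomorphisms from $F$ onto induced subgraphs of $G$.

\begin{definition}
A subset of $\emb(F,G)$ is \emph{rigid at $v\in V(F)$} if no two of its members differ only at $v$.
It is \emph{rigid} if it is rigid at some vertex.
\end{definition}

\begin{lemma}[Gap Lemma]\label{gap}
In case {\rm (a)}, the set $\emb(F,G)$ is a union of two rigid sets.
\end{lemma}

\begin{proof}
Fix an embedding, and use it to identify $a,b,c,d,o$ with vertices of $G$.
The complex $X_{\{a,b,c,d\}}$ is connected, so some $1$-cell $\gamma$ joins $ab$ to $cd$.
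The connected complexes $X_{\{a,b,o\}}$, $X_{\{b,o,c\}}$, and $X_{\{o,c,d\}}$ provide a path from $ab$ to $cd$ that avoids $\gamma$.
Since $X_{\{a,b,c,d,o\}}$ is acyclic, it has a $2$-cell $\sigma$ containing $\gamma$.
By minimality, $\ell(\sigma)=\{a,b,c,d,o\}$.

Let $f$ be the neighbor of $cd$ other than $ab$ in the polygon $\sigma$.
The edge $f$ must contain $o$.
Any four of our five vertices that include $o$ contain one of the paths $a,b,o$ and $o,c,d$, and therefore do not span a gap.
It follows that $f$ meets $cd$, so $f$ is $oc$ or $od$, and also that no $1$-cell joins $f$ to $ab$.

Divide the embeddings into two sets according to whether $f$ is the image of $oc$ or of $od$.
Two members of the first set that differ only at $d$ would give $2$-cells with different labels, each containing $ab$ and $oc$.
This contradicts Proposition~\ref{intersect}, so the first set is rigid at $d$.
In the same way, the second is rigid at $c$.
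\end{proof}

\begin{lemma}[Pentagon Lemma]\label{pentagon}
In case {\rm (b)}, the set $\emb(F,G)$ is rigid.
\end{lemma}

\begin{proof}
Let $W=\{v_1,\ldots,v_5\}$ induce a $5$-cycle in $G$.
There is no gap in $G[W]$, and the restriction of $X$ to any three consecutive vertices is connected.
Hence the $1$-skeleton of $X_W$ is a $5$-cycle, and it bounds a $2$-cell with label $W$.
This cell contains $v_1v_2$ and $v_3v_4$, which are not joined by a $1$-cell.
By Proposition~\ref{intersect}, the vertices $v_1,\ldots,v_4$ determine the cell, and so they determine $v_5$.
\end{proof}

The paths of an asteroidal triple can be arbitrarily long, so case (c) requires cells of all dimensions.
Let $a_1,a_2,a_3$ be the triple.
For each $i$, choose a shortest path in the complement of $F$ that joins the other two vertices of the triple while avoiding $a_i$ and its neighbors there.
This path is induced.
List its interior vertices in order as $p_{i,1},\ldots,p_{i,m_i}$, and for $0\leq s\leq m_i$ put
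\[W_{i,s}:=\{a_1,a_2,a_3\}\cup\{p_{i,s+1},\ldots,p_{i,m_i}\}\, .\]
The complement of $F[W_{i,s}]$ has two components if $s=0$ and three if $s\geq1$.
One of them is always $\{a_i\}$.
Thus, for $\phi\in\emb(F,G)$, the indicator function of $\phi(a_i)$ defines a nonzero class
\[\chi_{i,s}(\phi)\in N_{\phi(W_{i,s})}\, .\]
Call this class \emph{cellular} if it is a scalar multiple of one of the basis vectors from Proposition~\ref{basis}.
For $1\leq s\leq m_i$, let $E_{i,s}$ be the set of embeddings $\phi$ for which $\chi_{i,s-1}(\phi)$ is cellular and $\chi_{i,s}(\phi)$ is not.

\begin{lemma}[Asteroid Lemma]\label{asteroid}
In case {\rm (c)}, the sets $E_{i,s}$ cover $\emb(F,G)$, and $E_{i,s}$ is rigid at $p_{i,s}$.
\end{lemma}

\begin{proof}
Each $\chi_{i,0}(\phi)$ lies in a one-dimensional space and is therefore cellular.
On the other hand, the three classes $\chi_{i,m_i}(\phi)$ are pairwise nonproportional vectors in the two-dimensional space $N_{\phi(\{a_1,a_2,a_3\})}$.
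At least one of them is not cellular, so $\phi$ belongs to some $E_{i,s}$.

Now let $\phi\in E_{i,s}$, and let $\sigma$ be the linear cell with label $\phi(W_{i,s-1})$ whose class is proportional to $\chi_{i,s-1}(\phi)$.
The restriction of $[\sigma]$ to $\phi(W_{i,s})$ is a nonzero multiple of $\chi_{i,s}(\phi)$.
There are exactly two linear cells with label $\phi(W_{i,s})$, and both occur in the expansion of this class, since it is not cellular.
By Proposition~\ref{basis}, both are facets of $\sigma$.
A second member of $E_{i,s}$ differing from $\phi$ only at $p_{i,s}$ would give a cell with a different label and the same two facets.
This contradicts Proposition~\ref{intersect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Proposition~\ref{join} shows that (1) implies (2), and (2) clearly implies (3).
Suppose that $F\notin\C$ has $q$ vertices and that $G$ is a polyhedral $t$-fold blow-up of $F$, where $t\geq2$.
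All $t^q$ sections belong to $\emb(F,G)$, and a rigid set contains at most $t^{q-1}$ of them.
Lemma~\ref{pentagon} therefore excludes case (b), and Lemma~\ref{gap} excludes case (a) when $t\geq3$.
Case (a) cannot occur at all if $F$ has no gap.

In case (c), choose $i$ and $s$ such that $E_{i,s}$ contains a section $\phi$, with $s$ as small as possible.
Then $\chi_{i,s-1}(\psi)$ is cellular for every section $\psi$.
Let $\psi$ be a section that differs from $\phi$ only at $p_{i,s}$.
Since $\chi_{i,s}(\psi)=\chi_{i,s}(\phi)$, we have $\psi\in E_{i,s}$, contrary to Lemma~\ref{asteroid}.
\end{proof}

\subsection{Proof of the structure theorem by sampling}

We will show that a random induced subgraph of a polyhedral graph usually belongs to $\C$, even when its order is a small power of $n$.
We use two results of Gishboliner and Shapira.
Recall that a graph is \emph{cobipartite} if its vertices can be divided into two cliques, and \emph{split} if they can be divided into a clique and an independent set.

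\begin{proposition}\label{GS}{\rm \cite[Lemma 2.1 and Theorem 5]{GS}}
Let $\nP$ be a class of graphs, closed under isomorphism and induced subgraphs, that omits some bipartite graph, some cobipartite graph, and some split graph.
\begin{enumerate}
\item There is a bipartite graph $B$, with sides $Y$ and $Z$, such that no graph on $Y\cup Z$ that agrees with $B$ between $Y$ and $Z$ belongs to $\nP$.
\item If $\nP$ is also closed under standard blow-ups, then there is a constant $A>0$ with the following property.
Let $0<\varepsilon\leq1/2$, and let $G$ be a graph on $n$ vertices in which at least $\varepsilon n^2$ edges must be added or deleted to reach $\nP$.
If $\varepsilon^{-A}\leq q\leq n$, then a uniformly random set of $q$ vertices induces a graph outside $\nP$ with probability at least $2/3$.
\end{enumerate}
\end{proposition}

A family of subsets of $U$ \emph{shatters} $R\subseteq U$ if every subset of $R$ is the intersection of $R$ with a member of the family.
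By the Sauer--Shelah lemma \cite{Sauer}, a family that shatters no set of size $D$ has at most $(|U|+1)^D$ members.

\begin{lemma}[Neighborhood Lemma]\label{traces}
There is an absolute constant $D$ such that, for every polyhedral graph $G$ and every $U\subseteq V(G)$, the vertices outside $U$ have at most $(|U|+1)^D$ distinct neighborhoods in $U$.
\end{lemma}

\begin{proof}
Consider the path on five vertices, the complement of the $6$-cycle, and the triangle with one pendant edge at each vertex.
These graphs are connected and not cointerval, and they are bipartite, cobipartite, and split, respectively.
Each has a $3$-fold blow-up of the same kind, obtained by making the copies of a vertex adjacent when that vertex belongs to one of the specified cliques.
By Theorem~\ref{exact}, none of these three blow-ups is an induced subgraph of $G$.
Apply Proposition~\ref{GS}(1) to the class defined by forbidding them, and set $D:=|Y|+|Z|$.

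Suppose that the neighborhoods shatter a $D$-subset of $U$, which we identify with $Y\cup Z$.
For each $z\in Z$, choose a vertex outside $U$ whose neighbors in $Y\cup Z$ are exactly $z$ and the neighbors of $z$ in $B$.
The chosen vertices are distinct, and the edges between them and $Y$ form a copy of $B$.
This is impossible, so the Sauer--Shelah lemma applies.
\end{proof}

\begin{lemma}[Sampling Lemma]\label{sampling}
Let $G$ be a polyhedral graph on $n$ vertices, and let $Q$ be a uniformly random set of $q$ vertices, where $1\leq q\leq n$.
The probability that $G[Q]\notin\C$ is at most $3q^{D+2}/(n-q+1)$.
\end{lemma}

\begin{proof}
For each graph $F\notin\C$ on $[q]$, Lemmas~\ref{trichotomy}, \ref{gap}, \ref{pentagon}, and~\ref{asteroid} cover $\emb(F,G)$ by at most $3q$ rigid sets.
Fix such a cover for each $F$ and number its members.

An injection $\phi:[q]\to V(G)$ belongs to $\emb(F,G)$ for a unique graph $F$ on $[q]$.
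If $F\notin\C$, choose a member of the cover that contains $\phi$ and a vertex $v$ at which that member is rigid.
Record the following data:
\begin{itemize}
\item the vertex $v$ and the restriction of $\phi$ to $[q]-v$;
\item the neighborhood of $\phi(v)$ in $\phi([q]-v)$;
\item the number of the chosen member of the cover.
\end{itemize}
The first two items determine $F$.
The third then determines the rigid set, and hence $\phi$.
By Lemma~\ref{traces}, the number of possible records is at most
\[q\cdot n(n-1)\cdots(n-q+2)\cdot q^D\cdot 3q\, .\]
Dividing by the number $n(n-1)\cdots(n-q+1)$ of injections gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
After enlarging $C$, we may assume that $n$ is large.
Put $q:=\lfloor(n/12)^{1/(D+2)}\rfloor$.
By Lemma~\ref{sampling}, a random set of $q$ vertices induces a graph outside $\C$ with probability at most $1/2$.
The class $\C$ omits the three small graphs in the proof of Lemma~\ref{traces}, so Proposition~\ref{GS}(2) applies to it.
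Taking $\varepsilon=q^{-1/A}$, we see that $G$ can be made into a member of $\C$ by changing fewer than $q^{-1/A}n^2$ edges.
This proves the first assertion with $c=1/(A(D+2))$.

If $G$ is linear, then it has no gap.
An induced subgraph of $G$ that lies in $\C$ then has at most one component with an edge, and is therefore cointerval.
We may thus repeat the argument with the class of cointerval graphs in place of $\C$, adjusting the constants if necessary.
\end{proof}

\begin{remark}
Some error term is needed.
The $5$-cycle is resolved by a pentagon, so a disjoint union of $n/5$ such cycles is resolved by a join of pentagons, and this graph is at least $n/5$ edges away from $\C$.
We have not determined the best exponent in Theorem~\ref{structure}, and we do not obtain an exact list of all polyhedral graphs.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Properties of facial resolutions}\label{facial}

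We next consider arbitrary hypergraphs.
In a cell $A\times B$ of $\ohom(K_2,G)$, the generators that avoid a given variable form a face.
It is this feature of the homomorphism complex that persists in higher degrees.

\begin{definition}
Let $X$ resolve a hypergraph $H$ on $V$.
A cell $\sigma$ is \emph{facial at $v\in V$} if the $0$-cells of $\sigma$ that avoid $v$ are exactly the $0$-cells of a face of $\sigma$, possibly empty.
We denote this face by $\sigma\setminus v$.
The complex $X$ is \emph{facial} if every cell is facial at every vertex, and $H$ is \emph{facial} if some facial complex resolves it.
\end{definition}

\begin{theorem}\label{facialexact}
A hypergraph $H$ is facial if and only if $H^{(t)}$ is polyhedral for every $t$.
In particular, the facial graphs are exactly the members of $\C$.
\end{theorem}

\begin{theorem}\label{facialstructure}
Fix $d\geq2$ and $\varepsilon>0$.
If $n$ is large, then every polyhedral $d$-uniform hypergraph on $n$ vertices differs in at most $\varepsilon n^d$ edges from a facial $d$-uniform hypergraph.
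If the first hypergraph is linear, then the second can be taken to be linear.
\end{theorem}

\subsection{Exceptional vertices and duplication}

Suppose that $X$ resolves $H$.
Call a vertex $v\notin W$ \emph{exceptional for $W$} if some cell of $X_{W+v}$ is not facial at $v$.
Thus $X_Q$ is facial exactly when no $v\in Q$ is exceptional for $Q-v$.

\begin{lemma}[Exception Lemma]\label{exception}
At most $2^{2^{|W|}}$ vertices are exceptional for $W$.
\end{lemma}

\begin{proof}
For each exceptional $v$, choose a cell $\sigma_v$ of $X_{W+v}$ that is not facial at $v$, and let $A_v$ be the set of its $0$-cells that avoid $v$.
This is a family of subsets of $W$.
If $v\neq v'$, then the $0$-cells of the face $\sigma_v\cap\sigma_{v'}$ are those in $A_v\cap A_{v'}$.
Since $A_v$ is not the set of $0$-cells of a face of $\sigma_v$, we conclude that $A_v\neq A_{v'}$.
\end{proof}

The next lemma applies the classical wedge construction for polytopes to all cells at once.

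\begin{lemma}[Duplication Lemma]\label{duplication}
Let $H$ be a facial hypergraph on $V$, and let $v\in V$.
Form $H'$ by adding a new vertex $v'$, together with the edge $e-v+v'$ for each edge $e$ containing $v$.
Then $H'$ is facial.
\end{lemma}

\begin{proof}
Let $X$ be a facial complex resolving $H$.
Form $X'$ from $X\times[0,1]$ by collapsing $\{p\}\times[0,1]$ to a point for each $p\in X_{V-v}$.
For a cell $\sigma$ and a nonempty $T\subseteq\{0,1\}$, let $\sigma^T$ be the image of $\sigma\times\operatorname{conv}(T)$, and set $\sigma^\emptyset:=\sigma\setminus v$.
If $v\notin\ell(\sigma)$, then every $\sigma^T$ is just $\sigma$.
Otherwise, give $\sigma^{\{0\}}$, $\sigma^{\{1\}}$, and $\sigma^{\{0,1\}}$ the labels $\ell(\sigma)$, $\ell(\sigma)-v+v'$, and $\ell(\sigma)+v'$, respectively.

In the latter case, identify $\sigma$ with a convex polytope and choose an affine function $\lambda\geq0$ on it that vanishes exactly on $\sigma\setminus v$.
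The map $(p,r)\mapsto(p,r\lambda(p))$ identifies $\sigma^{\{0,1\}}$ with the polytope $\{(p,s):p\in\sigma,\ 0\leq s\leq\lambda(p)\}$, whose faces are the sets $\tau^T$ for faces $\tau$ of $\sigma$.
Since
\[\sigma^T\cap\tau^U=(\sigma\cap\tau)^{T\cap U}\, ,\]
the space $X'$ is a polyhedral complex.
Its $0$-cells are the edges of $H'$, and its labels strictly increase along inclusions of cells.

If $W$ omits $v$ or $v'$, then $X'_W$ is a copy of a restriction of $X$.
If $W$ contains both, then $X'_W$ deformation retracts onto $X_{W-v'}$.
Hence $X'$ resolves $H'$.
Finally, the $0$-cells of $\sigma^T$ that avoid $v$, $v'$, or another vertex $w$ are those of $\sigma^{T-0}$, $\sigma^{T-1}$, or $(\sigma\setminus w)^T$, respectively.
Thus $X'$ is facial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{facialexact}]
If $H$ is facial, then repeated use of Lemma~\ref{duplication} shows that $H^{(t)}$ is facial.
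Conversely, let $H$ have $q$ vertices, and let $X$ resolve $H^{(t)}$ for some $t>q2^{2^q}$.
By Lemma~\ref{exception}, at most $qt^{q-1}2^{2^q}<t^q$ sections have an image $Q$ for which $X_Q$ is not facial.
Any other section gives a facial complex resolving $H$.
The statement about graphs follows from Theorem~\ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{facialstructure}]
Let $\nP$ be a class of $d$-uniform hypergraphs closed under isomorphism and induced subhypergraphs.
The removal lemma of R\"odl and Schacht \cite{RodlSchacht} provides $\delta>0$ and $q_0$ such that the following holds for large $n$.
If $H$ has $n$ vertices and, for each $q\leq q_0$, at most $\delta n^q$ of its $q$-subsets induce a hypergraph outside $\nP$, then $H$ differs from a member of $\nP$ in at most $\varepsilon n^d$ edges.

Take $\nP$ to be the class of facial $d$-uniform hypergraphs, or the class of linear facial ones if $H$ is linear.
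By Lemma~\ref{exception}, at most $2^{2^q}n^{q-1}$ of the $q$-subsets induce a hypergraph outside $\nP$.
For large $n$ this is less than $\delta n^q$ for every $q\leq q_0$.
\end{proof}

\subsection{The cells of a linear facial resolution}

For linear resolutions, the facial condition places a strong restriction on the polytopes that occur.

\begin{proposition}\label{simple}
If a facial complex resolves a linear $d$-uniform hypergraph, then each of its $i$-dimensional cells is a simple polytope with at most $i+d$ facets.
\end{proposition}

\begin{proof}
Let $\sigma$ be an $i$-cell with $i\geq1$.
By linearity, each facet of $\sigma$ has label $\ell(\sigma)-v$ for some $v\in\ell(\sigma)$.
This facet lies in the proper face $\sigma\setminus v$, and so equals it.
There are $i+d$ choices for $v$.
A $0$-cell $e$ lies in $\sigma\setminus v$ only if $v\notin e$, so it lies in at most $i$ facets.
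\end{proof}

\begin{remark}
For $d=2$, the polytopes in Proposition~\ref{simple} are the products of two simplices, which are the cells of $\ohom(K_2,G)$.
Other cells appear when $d\geq3$.
For example, the five cyclically consecutive triples in $\mathbb{Z}/5$ form a linear hypergraph that is resolved by a facial pentagon.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ideals with linear resolutions}\label{linear}

In this section we fix $d\geq2$ and show that Example~\ref{nine} represents the typical behavior of a linear resolution.

\begin{theorem}\label{count}
There is an $\varepsilon>0$, depending only on $d$, such that for large $n$ at most $2^{n^{d-\varepsilon}}$ of the $d$-uniform hypergraphs on $[n]$ are both linear and polyhedral.
\end{theorem}

\begin{corollary}\label{almostnone}
Among the squarefree monomial ideals in $n$ variables with a $d$-linear resolution, the proportion with a minimal polyhedral resolution is $2^{-\Omega(n^d)}$.
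The same is true among those that are generated in degree $d$ and have linear quotients.
\end{corollary}

\begin{proof}
Let $A\subseteq[n]$ have $\lceil n/2\rceil$ elements.
Take as edges all $d$-subsets of $A$ in lexicographic order, followed by any collection of sets $\rho+u$, where $\rho$ is a $(d-1)$-subset of $A$ and $u\notin A$.
The $d$-subsets of $A$ have linear quotients in this order.
The colon ideal at $\rho+u$ is generated by the variables $x_a$ with $a\in A\setminus\rho$ and the variables $x_{u'}$ for which $\rho+u'$ occurs earlier.
Thus the ideal has linear quotients, and hence a linear resolution \cite{HerzogTakayama}.
This construction gives $2^{\Omega(n^d)}$ ideals, and Theorem~\ref{count} completes the proof.
\end{proof}

By contrast, every ideal with linear quotients has a minimal CW-resolution \cite{BatziesWelker}.
To prove Theorem~\ref{count}, we find a configuration of edges and nonedges across $d$ disjoint sets that cannot occur, no matter how the remaining $d$-subsets are filled in.

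\begin{definition}
Given disjoint sets $V_1,\ldots,V_d$, called \emph{parts}, a $d$-set is \emph{transversal} if it meets each part once.
A \emph{pattern} is a hypergraph $B$ on $V_1\cup\cdots\cup V_d$ all of whose edges are transversal.
A \emph{completion} of $B$ is a $d$-uniform hypergraph on the same vertices whose transversal edges are exactly those of $B$.
It is \emph{homogeneous} if, for a nontransversal $d$-set $e$, being an edge depends only on the \emph{profile} $(|e\cap V_1|,\ldots,|e\cap V_d|)$.
\end{definition}

We first record a calculation with cochains.
Let $H$ be $d$-uniform and let $u\notin W$.
Write $L_u$ for the set of $(d-1)$-subsets $\rho\subseteq W$ such that $\rho+u$ is an edge, and write $\rho^*$ for the cochain dual to an oriented face $\rho$.
Every subset of $W+u$ with fewer than $d$ elements is a face of $\Delta_{W+u}$.
Given a $(d-2)$-cochain $\psi$ on this complex, define a $(d-3)$-cochain $\eta$ by $\eta(\pi)=\psi(u,\pi)$ for $\pi\subseteq W$, and by $\eta(\pi)=0$ if $u\in\pi$.
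Then $\psi-\delta\eta$ vanishes on all faces containing $u$; we call such a cochain \emph{normalized}.
A normalized cochain $\psi$ satisfies
\begin{equation}\label{cone}
\delta\psi(u,\rho)=\psi(\rho)\qquad\text{for each $(d-1)$-subset $\rho\subseteq W$ with $\rho\notin L_u$}\, .
\end{equation}
So a normalized cochain is a cocycle exactly when it is supported on $L_u$ and restricts to a cocycle on $\Delta_W$.
This proves the following.

\begin{lemma}\label{image}
The image of $N_{W+u}\to N_W$ consists of the classes of cocycles supported on $L_u$.
\end{lemma}

\begin{lemma}[Pattern Lemma]\label{pattern}
There is a pattern $B$ such that no homogeneous completion of $B$ is both linear and polyhedral.
\end{lemma}

\begin{proof}
Put $M:=\binom{3d-3}{d-1}$ and $t:=\binom{M}{2}+1$.
Let $B$ be the disjoint union, taken part by part, of the following patterns.
\begin{itemize}
\item For $i<j$, the pattern $B_{ij}$ has two vertices in each of parts $i$ and $j$, and one in every other part.
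It has two edges, which differ in both part $i$ and part $j$.
\item For each $j$, the pattern $B_j$ has three vertices in every part other than $j$.
Let $W$ be the set of these vertices, and let $T$ be the set of $(d-1)$-subsets of $W$ with one vertex in each of these parts.
Part $j$ consists of vertices $u_{\tau,r}$ for $\tau\in T\cup\{0\}$ and $r\in[t]$.
The edges are the sets $\tau+u_{\tau,r}$ with $\tau\in T$.
\end{itemize}
Suppose that $H$ is a linear homogeneous completion of $B$ and that $X$ resolves $H$.
Call part $i$ \emph{accessible} if, for some $l\neq i$, replacing the vertex of a transversal set in part $l$ by a second vertex of part $i$ yields an edge of $H$.
By homogeneity, this does not depend on the vertices chosen.

We claim that at most one part is inaccessible.
If parts $i$ and $j$ were both inaccessible, then an edge $e$ of $B_{ij}$ would share $d-1$ vertices with no other edge of $H[V(B_{ij})]$.
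As all $1$-cells are linear, $e$ would be an isolated point of $X_{V(B_{ij})}$.
But this complex is connected and has at least two $0$-cells.
After renumbering, we may therefore assume that parts $1,\ldots,d-1$ are accessible.
From now on we work with the vertices of $B_d$.

By homogeneity there is a set $L_0$, disjoint from $T$, such that $L_u=L_0$ for $u=u_{0,r}$, and $L_u=L_0\cup\{\tau\}$ for $u=u_{\tau,r}$ with $\tau\in T$.
By Lemma~\ref{image}, the image of $N_{W+u_{\tau,r}}$ in $N_W$ does not depend on $r$.
Denote it by $U_\tau$, for $\tau\in T\cup\{0\}$.

We first show that each $U_\tau$ is spanned by a subset of the basis in Proposition~\ref{basis}.
There are $\dim N_W\leq M$ linear cells with label $W$, and any two of them are facets of at most one common cell.
Since $t>\binom{M}{2}$, there is an $r$ such that every linear cell with label $W+u_{\tau,r}$ has at most one facet with label $W$.
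The class of each such cell restricts to zero or, up to sign, to a basis vector of $N_W$, and these restrictions span $U_\tau$.

We next compute $U_\tau$ for $\tau\in T$.
Orient $\tau$ by the order of the parts, and put $u:=u_{0,1}$.
The set $\tau+u$ is a face of $\Delta_{W+u}$, and it is a maximal face because every part of $W$ is accessible.
Hence $(u,\tau)^*$ is a $(d-1)$-cocycle.
Linearity and \eqref{hochster} give $\rH^{d-1}(\Delta_{W+u})=0$, so $(u,\tau)^*=\delta\psi_\tau$ for some normalized cochain $\psi_\tau$.
Then $\psi_\tau$ is a cocycle on $\Delta_W$, and \eqref{cone} shows that $\psi_\tau-\tau^*$ is supported on $L_0$.
By Lemma~\ref{image},
\[U_\tau=U_0+\field[\psi_\tau]\, .\]

Let $\tau\neq\tau'$ belong to $T$.
Because the parts of $W$ have three vertices, we can choose two vertices from each so that the chosen set contains $\tau$ but not $\tau'$.
The members of $T$ inside this set form the boundary of a cross-polytope in $\Delta_W$.
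Every class in $U_{\tau'}$ vanishes on its fundamental cycle, while $[\psi_\tau]$ takes the value $\pm1$.
Thus $[\psi_\tau]\notin U_{\tau'}$.
It follows that each $U_\tau$ is spanned by $U_0$ and one further basis vector, and that these basis vectors are distinct for distinct $\tau$.
The classes $[\psi_\tau]$ are therefore linearly independent modulo $U_0$.

On the other hand, with $w_i$ ranging over the $i$-th part of $W$, we have
\[\sum_{\tau\in T}\tau^*=\delta\Bigl(\sum_{w_2,\ldots,w_{d-1}}(w_2,\ldots,w_{d-1})^*\Bigr)\, ,\]
because the terms on the right with two vertices in one part cancel in pairs.
(For $d=2$, the sum in parentheses is the dual of the empty face.)
So $\sum_\tau\psi_\tau$ is cohomologous to a cocycle supported on $L_0$.
This says that $\sum_\tau[\psi_\tau]\in U_0$, a contradiction.
\end{proof}

It remains to remove the homogeneity assumption and to count.
Both steps follow methods used by Chernikov, Palacin, and Takeuchi \cite{CPT} in their study of higher-order VC-dimension.

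\begin{proof}[Proof of Theorem~\ref{count}]
Order the vertices of each pattern so that $V_1<\cdots<V_d$.
A form of the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NesetrilRodl} and Abramson and Harrington \cite{AH}, given in \cite[Proposition A.5]{CPT}, says the following.
For any ordered patterns $A$ and $B$ there is an ordered pattern $B'$ such that every $2$-coloring of the induced copies of $A$ in $B'$ is constant within some induced copy of $B$.
The $d$-sets with a given nontransversal profile are exactly the induced copies of one edgeless ordered pattern.
Start with the pattern $B$ of Lemma~\ref{pattern} and apply this theorem once for each such profile.
We obtain a pattern $B^*$, every completion of which contains a homogeneous completion of $B$ as an induced subhypergraph.
Consequently, no completion of $B^*$ is both linear and polyhedral.

Let $m$ be the size of the largest part of $B^*$, and put $s:=\lceil n^{d-1/m^{d-1}}\rceil$.
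Regard the linear polyhedral $d$-uniform hypergraphs on $[n]$ as a family of subsets of $\binom{[n]}{d}$.
Erd\H{o}s \cite{Erdos} proved that, for large $n$, any collection of $s$ members of $\binom{[n]}{d}$ includes all transversals of some $d$ disjoint $m$-sets.
If our family shattered such a collection, then one of its members would contain a completion of $B^*$ as an induced subhypergraph, which is impossible.
By the Sauer--Shelah lemma, the family has at most $\bigl(\binom{n}{d}+1\bigr)^s$ members.
The theorem follows for any $0<\varepsilon<1/m^{d-1}$.
\end{proof}

\begin{remark}
For $d=2$, the bound in Theorem~\ref{count} holds without the assumption of linearity.
This follows from Theorem~\ref{structure}, since $\C$ has only $2^{O(n\log n)}$ members on $[n]$.
We do not know whether linearity can be dropped when $d\geq3$.
It would also be interesting to describe the facial $3$-uniform hypergraphs as explicitly as Theorem~\ref{facialexact} describes the facial graphs.
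\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
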